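\documentclass[12pt]{amsart}
\usepackage[text={440pt,575pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\nub}{{\boldsymbol 0}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\eb}{{\boldsymbol e}}
\newcommand{\gb}{{\boldsymbol g}}
\newcommand{\mb}{{\boldsymbol m}}
\newcommand{\pb}{{\boldsymbol p}}
\newcommand{\rb}{{\boldsymbol r}}
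\newcommand{\sv}{{\boldsymbol s}}
\newcommand{\ub}{{\boldsymbol u}}
\newcommand{\vb}{{\boldsymbol v}}
\newcommand{\wb}{{\boldsymbol w}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nf}{nf}

\title{Invariant lattices with finite equivariant Graver bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le and R\"omer proved that every lattice in $\ZZ^{(\NN\times[c])}$ that is invariant under the infinite symmetric group has a finite Graver basis up to symmetry. They asked which invariant lattices in $\ZZ^{(\NN^d\times[c])}$ have this property. We answer the question for all $c$ and $d$. The answer is a decidable connectivity condition, which is void for $d=1$. The same condition characterizes the lattices with a finite equivariant universal Gr\"obner basis, and those with a finite equivariant Gr\"obner basis for every term order. When it fails, the $n$-th truncation has a Graver element with more than $n-6d$ nonzero entries for every $n\ge 6d$.
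\end{abstract}
\maketitle

\section{Introduction}

A lattice in $\ZZ^n$ comes with several kinds of bases, each of which can serve as the next:
\begin{align*}
\text{Graver basis}&\Rightarrow\text{universal Gr\"obner basis}\Rightarrow\text{Gr\"obner basis}\\
&\Rightarrow\text{Markov basis}\Rightarrow\text{generating set}.
\end{align*}
Markov bases supply the moves for random walks on contingency tables \cite{DS}. Gr\"obner bases are test sets for integer programs with a fixed cost, and the Graver basis is a test set for all costs at once \cite{Gr,Stu}. In applications the lattice depends on the size of a table, and one wants a single finite list of moves that works for every size.

Le and R\"omer \cite{LR} set up the following framework for such questions. Let $I=\NN^d\times[c]$, where $\NN=\{1,2,\dots\}$ and $[c]=\{1,\dots,c\}$. The group $\Sym$ of finitary permutations of $\NN$ acts diagonally on the first $d$ entries, and hence on the free abelian group $\ZZ^{(I)}$. A subset of a $\Sym$-invariant lattice $L\subseteq\ZZ^{(I)}$ is an \emph{equivariant} basis of a given kind if the union of its orbits is a basis of that kind. The \emph{truncations} of $L$ are the lattices $L_n=L\cap\ZZ^{(I_n)}$, where $I_n=[n]^d\times[c]$. We are concerned with \cite[Problem 3.5]{LR}:
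\medskip

\noindent{\bf Problem.} For each of the five kinds of bases, which $\Sym$-invariant lattices in $\ZZ^{(I)}$ have a finite equivariant basis?
\medskip

Finite equivariant generating sets always exist; see \cite{HM} and \cite[Theorem 5.1]{LR}. For Markov and Gr\"obner bases there are strong sufficient conditions \cite{DEKL,HS,Kr}. For Graver bases, the main theorem of Le and R\"omer \cite[Theorem 4.1]{LR} gives finiteness whenever $d=1$, extending \cite{HoS,SSt}. The later papers \cite{Le,LRV} on invariant cones and monoids also deal with one unbounded index. For $d\ge2$ both behaviors occur. Tree-fold matrices have bounded Graver bases \cite{CM,KLO}, while two-way tables with zero row and column sums do not.

The closest general result is due to Bria\'nski, Kouteck\'y, Kr\'al', Pek\'arkov\'a and Schr\"oder \cite{BKKPS}. They show that, for a class of rational matrices, bounded Graver bases, bounded circuits, and row equivalence to matrices of bounded dual tree-depth and bounded entry complexity are the same condition. This does not by itself decide boundedness along an infinite chain of truncations. It also covers only saturated lattices, that is, lattices defined by equations without congruences.

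We solve the problem for Graver bases and for universal Gr\"obner bases. Two notions are needed. The \emph{components} of a lattice are the blocks of the finest partition of the coordinates along which it splits as a direct sum. For a finite set $S\subset\NN$ we put
\[
L^S=\{\ub\in\ZZ^{(I)}\mid \sigma(\ub)-\ub\in L\text{ for all $\sigma\in\Sym$ fixing $S$ pointwise}\}.
\]
\noindent{\bf Theorem \ref{main}.} For a $\Sym$-invariant lattice $L\subseteq\ZZ^{(\NN^d\times[c])}$ the following are equivalent:
\begin{enumerate}
\item $L$ has a finite equivariant Graver basis;
\item $L$ has a finite equivariant universal Gr\"obner basis;
\item for every term order, $L$ has a finite equivariant Gr\"obner basis;
\item for some $n\ge6d$, all Graver elements of $L_n$ have support size at most $n-6d$;
\item for $0\le k\le d-2$, every infinite component of $L^{[k]}$ has an index greater than $k$ that occurs in all of its elements.
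\end{enumerate}
\medskip

Here $[0]=\emptyset$. For $d=1$ condition (v) is void, and we recover the theorem of Le and R\"omer without Higman's lemma. In general (v) depends only on $L_{4d-1}$, so all five conditions are decidable (Corollary \ref{algorithm}). Condition (iv) exhibits a gap: the largest support size of a Graver element of $L_n$ is either bounded or greater than $n-6d$. The coefficient of $n$ is optimal (Example \ref{ex-cycles}). As an application we determine the hierarchical models whose Graver bases stay bounded when several variables grow (Theorem \ref{hierarchical}).

The sufficiency of (v) is proved by iterating an argument of \cite{HoS,SSt}. Most of the work goes into necessity. For saturated lattices, the equivalence of (i) and (ii) follows from \cite{BKKPS}, because circuits lie in every universal Gr\"obner basis. In general, circuits may carry no information (Example \ref{ex-torsion}). We replace them by a lattice version of Whitney's theorem that any two elements of a connected matroid lie on a common circuit (Theorem \ref{linking}). We do not solve the problem for Markov bases, or for Gr\"obner bases with respect to one prescribed order.

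Section \ref{sec-components} treats components of arbitrary lattices. Section \ref{sec-invariant} brings in the symmetric group and the lattices $L^S$. Theorem \ref{main} is proved in Section \ref{sec-main} and applied to hierarchical models in Section \ref{sec-models}.

\section{Components of lattices}\label{sec-components}

No symmetry is involved in this section. We fix terminology, recall how one Graver basis is bounded in terms of another, and prove two results on connected lattices.

Let $J$ be a set and $N\subseteq\ZZ^{(J)}$ a lattice, that is, a subgroup. We write $\eb_x$ for the unit vectors, $\|\ub\|$ for the $\ell_1$-norm, and $\ub^\pm$ for the positive and negative parts of $\ub$. A set of vectors is \emph{bounded} if their norms are. Put $\ub\sqsubseteq\vb$ if $u_xv_x\ge0$ and $|u_x|\le|v_x|$ for all $x$. The \emph{Graver basis} of $N$ consists of the $\sqsubseteq$-minimal elements of $N\setminus\{\nub\}$. Every element of $N$ is a \emph{conformal} sum of Graver elements, meaning a sum without cancellation.

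Let $\pi\colon\ZZ^{(J)}\to Q=\ZZ^{(J)}/N$ be the quotient map. We call $\pi(\ub)$ the \emph{class} of $\ub$. Nonnegative vectors are called \emph{monomials}, and among them $\sqsubseteq$ is called divisibility. The monomials of one class form a \emph{fiber}. A \emph{term order} is an additive well-ordering of the monomials. A monomial is \emph{standard} if it is the smallest in its fiber. Divisors of standard monomials are standard. A set $\B\subseteq N$ is a \emph{Gr\"obner basis} if every monomial is joined to the standard monomial of its fiber by a decreasing sequence of monomials with steps in $\pm\B$. It is \emph{universal} if this holds for all term orders. The Graver basis is a universal Gr\"obner basis \cite[Proposition 2.5]{LR}.

For $Z\subseteq J$ let $\ub|_Z$ be obtained from $\ub$ by setting the entries outside $Z$ to zero, and let $Q_Z=\pi(\ZZ^{(Z)})$. The \emph{restriction} and the \emph{contraction} of $N$ are
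\[
N_Z=N\cap\ZZ^{(Z)},\qquad
N/Z=\{\ub|_{J\setminus Z}\mid\ub\in N\}=\{\ub\in\ZZ^{(J\setminus Z)}\mid\pi(\ub)\in Q_Z\}.
\]
The Graver elements of $N_Z$ are those of $N$ that are supported in $Z$. Each Graver element of $N/Z$ is the projection of one of $N$, as one sees by decomposing a lift conformally.

\begin{definition}
A set $B\subseteq J$ is a \emph{separator} of $N$ if $\ub|_B\in N$ for all $\ub\in N$. The minimal nonempty separators are the \emph{components} of $N$. We call $N$ \emph{connected} if $J$ is a component.
\end{definition}

Separators are closed under complements and arbitrary intersections, so the components partition $J$. Every Graver element is supported in one component. A separator of $N$ meets $Z$ in a separator of $N_Z$.

\begin{remark}\label{block}
Let $J=C\sqcup Z$. Term orders on $C$ and on $Z$ give a \emph{block order}, which compares the $C$-parts first. Let $\pb$ be a monomial on $C$ that is standard for $N/Z$, and let $\vb$ be a monomial on $Z$. Then the standard monomial in the $N$-fiber of $\pb+\vb$ is $\pb+\vb'$, where $\vb'$ is the standard monomial in the $N_Z$-fiber of $\vb$.
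\end{remark}

The next lemma is the argument of Santos and Sturmfels \cite{SSt} and of Ho\c{s}ten and Sullivant \cite[Theorem 3.5]{HoS}.

\begin{lemma}\label{step}
Let $N\subseteq N'$ be lattices. If the Graver basis of $N'$ is bounded and has finite image in $N'/N$, then the Graver basis of $N$ is bounded.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_s$ be the elements of the image. Write a Graver element of $N$ as a conformal sum of Graver elements of $N'$, of which $n_i$ have image $\gamma_i$. Then $(n_1,\dots,n_s)$ is a minimal nonzero solution of $\sum n_i\gamma_i=0$ in $\ZZ_{\ge0}^s$. By Dickson's lemma there are only finitely many of these.
\end{proof}

In a connected lattice, every change of class is noticed by every coordinate of a suitable standard monomial:

\begin{proposition}\label{visible}
Let $J$ be finite, $N\subseteq\ZZ^J$ connected, $y\in J$ and $0\ne b\in Q$. Then for some term order there are standard monomials $\vb,\vb'$ with $\pi(\vb')-\pi(\vb)=b$ and $v'_y\ne v_y$.
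\end{proposition}

\begin{proof}
Call $b$ \emph{visible} if the conclusion holds. Then $-b$ is visible as well. We use induction on $|J|$. Every class is the difference of the classes of two standard monomials, which settles the case $|J|=1$. Let $|J|\ge2$ and suppose that $b$ is not visible.

Choose $Z$ maximal among the proper subsets of $J$ that contain $y$ and for which $N_Z$ is connected. Put $C=J\setminus Z$, and write $\equiv$ for congruence modulo $Q_Z$. In Steps 1--4, fibers and standard monomials on $C$ refer to $N/Z$, whereas classes are always taken in $Q$.

\smallskip
\emph{Step 1. Some $\ub\in N/Z$ has $\pi(\ub)\ne0$, and every such $\ub$ has support $C$.}
Such a vector exists because $C$ is not a separator. Take one with minimal support $C'$. If $N_{Z\cup C'}$ were not connected, it would have a nonempty separator $D\subseteq C'$, because $N_Z$ is connected. As $\ub$ lifts to $N_{Z\cup C'}$, we would get $\ub|_D\in N$. Then $\ub-\ub|_D$ would have the same class as $\ub$ and smaller support. So $N_{Z\cup C'}$ is connected, and $C'=C$ by the maximality of $Z$.

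\smallskip
\emph{Step 2. If $\pb,\pb'$ are standard for the same term order on $C$, then}
\begin{equation}\label{noshift}
\pi(\pb')-\pi(\pb)\equiv b\quad\text{implies}\quad\pi(\pb')-\pi(\pb)=b.
\end{equation}
Otherwise $b-\pi(\pb')+\pi(\pb)$ is a nonzero element of $Q_Z$. By induction it is visible for $N_Z$, say through $\vb,\vb'$. By Remark \ref{block}, the monomials $\pb+\vb$ and $\pb'+\vb'$ then show that $b$ is visible.

\smallskip
\emph{Step 3. Replacing $b$ by $-b$ if necessary, $b\equiv\pi(\mb_0)$ for a monomial $\mb_0$ on $C$.}
Fix $z\in C$. The assertion is clear if $C=\{z\}$, so let $|C|\ge2$. By Step 1 we have $Q_{\{z\}}\cap Q_Z=0$, so the restriction of $N/\{z\}$ to $Z$ is $N_Z$. If $N/\{z\}$ were not connected, it would therefore have a nonempty separator $D\subseteq C\setminus\{z\}$. For $\ub$ as in Step 1 we would have $\ub|_D+k\eb_z\in N$ for some $k\in\ZZ$, and $\ub-\ub|_D-k\eb_z$ would contradict Step 1. Thus $N/\{z\}$ is connected.

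If $b\notin Q_{\{z\}}$, then by induction the image of $b$ is visible for $N/\{z\}$. Add multiples of $\eb_z$ to the two witnesses so that their classes differ by exactly $b$. Remark \ref{block} then shows that $b$ is visible. Hence $b\in Q_{\{z\}}$, and the assertion follows.

\smallskip
\emph{Step 4. There are $0\ne a\in Q_Z$, a weight $\omega'\in\RR_{>0}^C$ and a monomial $\sv$ on $C$ with two properties. First, $\sv$ is the only minimizer of $\omega'$ in its fiber. Second, the minimizers of $\omega'$ in the fiber of $\sv+\mb_0$ have as their set of classes the coset $\pi(\sv)+b+\ZZ a$.}

Order the monomials on $C$ by a positive weight $\omega$ with algebraically independent entries. Write $\nf(\mb)$ for the standard monomial in the fiber of $\mb$. By Step 1 there is a smallest $\mb$ with $\pi(\mb)\ne\pi(\nf(\mb))$. Its proper divisors are standard. Indeed, suppose that $\mb=\mb_1+\mb_2$ with $\mb_2\ne\nub$ and $\mb_1$ not standard. Then $\nf(\mb_1)+\mb_2$ is smaller than $\mb$ and has the same class and the same normal form, which is impossible. It follows that every smaller monomial in the fiber of $\mb$ has support disjoint from that of $\mb$. So $\ub=\mb-\nf(\mb)$ satisfies $\ub^+=\mb$ and $\ub^-=\nf(\mb)$. Put $a=\pi(\ub)\ne0$. By Step 1, $\supp(\ub)=C$.

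We claim that $\ub^-\ne\nub$. Let $\pb=\nf(\mb_0)$. By \eqref{noshift}, applied to $\nub$ and $\pb$, we have $\pi(\pb)=b$. So we can pick $z\in\supp(\pb)$. If $\ub^-=\nub$, then $\ub^+-\eb_z$ and $\pb-\eb_z$ are standard monomials whose classes differ by $b-a$. This contradicts \eqref{noshift}.

We now rescale as in the proof of \cite[Theorem 7.8]{Stu}. Obtain $\omega'$ from $\omega$ by multiplying the entries in $\supp(\ub^+)$ by $\theta=(\omega\cdot\ub^-)/(\omega\cdot\ub^+)\in(0,1)$. Then $\omega'\cdot\ub^+=\omega'\cdot\ub^-=\omega\cdot\ub^-$, and this is the minimum of $\omega'$ on the fiber of $\ub^+$. To see this, let $\wb$ be in that fiber. If $\omega\cdot\wb<\omega\cdot\ub^+$, then $\wb$ avoids $\supp(\ub^+)$, so $\omega'\cdot\wb=\omega\cdot\wb\ge\omega\cdot\ub^-$. Otherwise $\omega'\cdot\wb\ge\theta\,\omega\cdot\wb\ge\omega\cdot\ub^-$.

By algebraic independence, every integer vector orthogonal to $\omega'$ lies in $\QQ\ub$. Moreover $(N/Z)\cap\QQ\ub=\ZZ\ub$, since the proper divisors of $\ub^+$ are standard. So the minimizers of $\omega'$ in the fiber of any monomial $\wb$ form a progression
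\[
\wb_0,\ \wb_0+\ub,\ \dots,\ \wb_0+\ell(\wb)\ub
\]
for some integer $\ell(\wb)\ge0$. Break ties for $\omega'$ lexicographically, starting with a coordinate in $\supp(\ub^+)$. This term order makes the first member standard in every fiber. Starting with a coordinate in $\supp(\ub^-)$ makes the last member standard. By \eqref{noshift}, the classes of the first members for $\wb$ and $\wb+\mb_0$ differ by $b$, and so do those of the last members. Hence
\begin{equation}\label{lengths}
\ell(\wb)\,a=\ell(\wb+\mb_0)\,a\quad\text{for all monomials }\wb.
\end{equation}

Since $\ell(\ub^+)=1$ and $a\ne0$, we get $\ell(\ub^++\mb_0)\ge1$. So this fiber contains minimizers $\ub^-+\pb'$ and $\ub^++\pb'$, where $\pb'$ is a monomial in the fiber of $\mb_0$. We have $\pb'\ne\nub$, since $\nf(\mb_0)\neq\nub$. Pick $z\in\supp(\pb')$ and the sign $\epsilon$ with $z\in\supp(\ub^\epsilon)$, and put $\sv=\ub^\epsilon-\eb_z$. Divisors of minimizers are minimizers, so $\sv$ and $\sv+\pb'$ are minimizers. Neither $\ub^+$ nor $\ub^-$ divides $\sv$, so $\ell(\sv)=0$. But $\ub^\epsilon$ divides $\sv+\pb'$, so $\ell:=\ell(\sv+\mb_0)\ge1$. By \eqref{lengths}, $\ell a=0$. Thus the classes $\pi(\sv)+b+ja$ with $0\le j\le\ell$ fill the coset, as required.

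\smallskip
\emph{Step 5. Conclusion.}
By induction $a$ is visible for $N_Z$, say through a term order $\prec$ and monomials $\vb,\vb'$. Let $\vb^*$ be the $\prec$-smallest monomial on $Z$ with class in $\pi(\vb)+\ZZ a$. After interchanging $\vb$ and $\vb'$ if necessary, $v_y\ne v^*_y$. Order the monomials on $J$ first by the $\omega'$-weight of the $C$-part, then by $\prec$ on the $Z$-part, and finally by any term order on the $C$-part. By Step 4, $\sv+\vb$ is standard, and the standard monomial of class $\pi(\sv+\vb)+b$ has $Z$-part $\vb^*$. So $b$ is visible, a contradiction.
\end{proof}

Call $\gb\in N$ \emph{essential} if, for some term order, the two smallest elements of some fiber differ by $\gb$. Up to sign, $\gb$ then lies in every Gr\"obner basis for that order. In particular $\gb$ is a Graver element. The following is an analogue of Whitney's theorem on matroids; see \cite[Section 4.1]{Ox}.

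\begin{theorem}\label{linking}
Let $J$ be finite and $N\subseteq\ZZ^J$ connected. Then any two distinct elements $x,y\in J$ lie in the support of a common essential vector.
\end{theorem}

\begin{proof}
Suppose not. As $\{x\}$ is not a separator, $\pi(\eb_x)\ne0$. Apply Proposition \ref{visible} to $b=\pi(\eb_x)$, and let $F,F'$ be the fibers of the resulting monomials $\vb,\vb'$. Thus $F+\eb_x\subseteq F'$ and $v_y\ne v'_y$. By Dickson's lemma, each fiber has finitely many $\sqsubseteq$-minimal elements. On a finite set of monomials, a term order is induced by all weights in a nonempty open subset of $\RR_{>0}^J$; compare \cite[Proposition 1.11]{Stu}. So there is a positive weight $\omega$, with entries linearly independent over $\QQ$, that is minimized on $F$ at $\vb$ and on $F'$ at $\vb'$.

For $t\ge0$ put $\omega_t=\omega-t\eb_x$ and $\Lambda_t=\{\gb\in N\mid\omega_t\cdot\gb=0\}$. Nonzero elements of $\Lambda_t$ have nonzero $x$-coordinate, so $\Lambda_t$ is cyclic. Let $M$ be the finitely generated monoid $N\cap\ZZ_{\ge0}^J$. Let $\Theta$ be the set of $t\ge0$ such that $\omega_t$ is positive on $M\setminus\{\nub\}$. Then $\Theta=[0,t^*)$ with $0<t^*\le\infty$.

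Let $t\in\Theta$. By Farkas' lemma, $\omega_t$ agrees on $N$ with a positive weight. So some term order refines $\omega_t$ on every fiber. The minimizers of $\omega_t$ in a fiber form a finite progression whose step generates $\Lambda_t$. If there are at least two minimizers, this step is essential and involves $x$, so it does not involve $y$. Hence all minimizers in a fiber have the same $y$-coordinate. They are among the finitely many $\sqsubseteq$-minimal elements of the fiber, so this coordinate is a locally constant function of $t\in\Theta$. It therefore equals $v_y$ on $F$ and $v'_y$ on $F'$ for all $t\in\Theta$.

Suppose that $t^*=\infty$. For large $t$ we have $\omega_t\cdot(\vb+\eb_x)<0$, so a minimizer $\mb'$ in $F'$ has $m'_x>0$. Then $\mb'-\eb_x$ is a minimizer in $F$, and $v_y=v'_y$, a contradiction.

Suppose that $t^*<\infty$. Then $\Lambda_{t^*}=\ZZ\pb$ with $\pb\in M$ and $p_x>0$. All other irreducible elements of $M$ have positive $\omega_{t^*}$-weight. Take $t<t^*$ close to $t^*$. Then $\nub$ and $\pb$ are the two elements of the fiber $M$ with least $\omega_t$-weight. So $\pb$ is essential and $p_y=0$. Moreover, minimizers $\mb\in F$ and $\mb'\in F'$ of $\omega_t$ also minimize $\omega_{t^*}$. From $\mb+\eb_x\in F'$ and $\mb'+\pb-\eb_x\in F$ we get $\mb+\eb_x-\mb'\in\Lambda_{t^*}$. Again $v_y=v'_y$, a contradiction.
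\end{proof}

\section{Invariant lattices and their closures}\label{sec-invariant}

From now on $I=\NN^d\times[c]$. We show that the components of an invariant lattice can be read off from a small truncation, and we collect the properties of the lattices $L^S$.

\subsection{Indices and stabilizers}
The \emph{indices} of $x=(i_1,\dots,i_d,j)\in I$ form the set $\ind(x)=\{i_1,\dots,i_d\}$. For a vector $\ub$ let $\ind(\ub)$ be the union of these sets over $\supp(\ub)$. For a finite set $S\subset\NN$ let $I_S=S^d\times[c]$, and let $\Sym_S$ be the pointwise stabilizer of $S$. We write $\Sym(n)$ for the symmetric group on $[n]$. Two facts will be used repeatedly.

First, a $\Sym_S$-invariant set of vectors consists of finitely many orbits if and only if it is bounded. Second, for finite sets $S$ and $S'$,
\begin{equation}\label{generate}
\Sym_S\text{ and }\Sym_{S'}\text{ generate }\Sym_{S\cap S'}.
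\end{equation}
Indeed, $(i\ j)=(i\ t)(j\ t)(i\ t)$ for any $t\notin S\cup S'\cup\{i,j\}$.

\subsection{Generators with few indices}
Bounds like the next two are familiar for FI-modules \cite{CE}; see also \cite{HM,KKL}. We give short direct proofs. Let $I(i)=\{x\in I\mid i\in\ind(x)\}$.

\begin{lemma}\label{width}
Let $N\subseteq\ZZ^{(I)}$ be a $\Sym_S$-invariant lattice supported on elements with at most $e$ indices outside $S$. Then every $\ub\in N$ is a sum of vectors $\wb\in N$ with $\ind(\wb)\subseteq S\cup\ind(\ub)$ and $|\ind(\wb)\setminus S|\le2e$.
\end{lemma}

\begin{proof}
We use induction on $e$ and then on the size of $T=\ind(\ub)\setminus S$. We may assume that $|T|>2e$, which forces $e\ge1$. Fix $i\in T$ and let $N'=\{\vb|_{I(i)}\mid\vb\in N\}$.

If $\vb'\in N'$ and $j\notin S\cup\{i\}\cup\ind(\vb')$, then $\vb'-(i\ j)\vb'\in N$. To see this, write $\vb'=\vb|_{I(i)}$ with $\vb\in N$ and take a new index $t$. Then $\vb'-(i\ t)\vb'=\vb-(i\ t)\vb$ lies in $N$, and we apply $(j\ t)$.

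The induction hypothesis applies to $N'$, $S\cup\{i\}$ and $e-1$. So $\ub|_{I(i)}=\sum_l\vb_l$, where each $\vb_l\in N'$ has at most $2e-2$ indices outside $S\cup\{i\}$, all of them in $T$. Choose $j_l\in T\setminus\{i\}$ not occurring in $\vb_l$. The vectors $\wb_l=\vb_l-(i\ j_l)\vb_l$ are of the required form. The indices of $\ub-\sum_l\wb_l$ lie in $S\cup(T\setminus\{i\})$, so the inner induction finishes the proof.
\end{proof}

\begin{corollary}\label{truncation}
Let $\B\subseteq\ZZ^{(I_m)}$ be a finite equivariant generating set of $L$. Then $\Sym(n)(\B)$ generates $L_n$ for all $n\ge2m$.
\end{corollary}

\begin{proof}
Let $\tilde I\subseteq\NN^m\times\B$ consist of the elements with $m$ distinct indices. Define an equivariant surjection $\rho\colon\ZZ^{(\tilde I)}\to L$ by sending $(\sigma(1),\dots,\sigma(m),\bb)$ to $\sigma(\bb)$. Let $\ub\in L_n$ have a preimage $\tilde\ub$ whose largest index is $i>n$. It suffices to find a preimage with all indices smaller than $i$.

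The vectors supported on $\tilde I(i)$ whose image does not involve $i$ form a $\Sym_{\{i\}}$-invariant lattice. It contains $\tilde\ub|_{\tilde I(i)}$. By Lemma \ref{width}, this vector is a sum of vectors $\wb$ in that lattice, each with at most $2m-2$ indices besides $i$, all smaller than $i$. For each $\wb$ choose $j<i$ not occurring in $\wb$. Then $\rho(\wb)$ involves neither $i$ nor $j$, so we may replace $\wb$ by $(i\ j)\wb$.
\end{proof}

\begin{lemma}\label{traces}
Let $N\subseteq\ZZ^{(I)}$ be a $\Sym_S$-invariant lattice.
\begin{enumerate}
\item A component $B$ of $N$ is invariant under $\Sym_{S'}$, where $S'=S\cup\bigcap_{x\in B}\ind(x)$.
\item Let $T$ be a finite set disjoint from $S$ with $|T|\ge3d$, and let $Y=I_{S\cup T}$. The components of $N_Y$ are the nonempty intersections of $Y$ with the components of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x\in B$ the group $\Sym_{S\cup\ind(x)}$ permutes the components and fixes $x$, so it preserves $B$. Now use \eqref{generate}.

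(ii) Put $x\approx y$ if some $\sigma\in\Sym_S$ moves $x$ and $y$ into one component of $N_Y$. Since $N_Y$ is invariant under the permutations of $T$, every $\sigma\in\Sym_S$ that moves $x$ and $y$ into $Y$ then does so. Any three elements can be moved into $Y$ simultaneously, so $\approx$ is an equivalence relation. It is $\Sym_S$-invariant, and its classes meet $Y$ in the components of $N_Y$. By Lemma \ref{width}, $N$ is generated by vectors that can be moved into $N_Y$. Hence each class is a separator of $N$. Conversely, each separator of $N$ meets $Y$ in a separator of $N_Y$. The assertion follows.
\end{proof}

\subsection{Closures}
For a $\Sym_S$-invariant lattice $N$, the \emph{closure} of $N$ over $S$ is
\[
N^S=\{\ub\in\ZZ^{(I)}\mid\sigma(\ub)-\ub\in N\text{ for all }\sigma\in\Sym_S\}.
\]
Thus $N^S/N$ is the group of $\Sym_S$-fixed points of $\ZZ^{(I)}/N$. The lattice $N^S$ is $\Sym_S$-invariant and contains $N$ and $\ZZ^{(I_S)}$.

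\begin{lemma}\label{closure}
Let $L\subseteq\ZZ^{(I)}$ be a $\Sym$-invariant lattice and let $S\subseteq S'$ be finite subsets of $\NN$.
\begin{enumerate}
\item $(L^S)^{S'}=L^{S'}$. In particular, $\ZZ^{(I)}/L^S$ has no nonzero $\Sym_S$-fixed point.
\item If $\ub+\wb\in L^S$ and $\ind(\ub)\cap\ind(\wb)\subseteq S$, then $\ub,\wb\in L^S$.
\item Let $T_0$ be a set of $2d$ indices outside $S$. Every element of $L^S$ is congruent modulo $L$ to a vector supported on $I_{S\cup T_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inclusion $\supseteq$ is clear. Let $\ub\in(L^S)^{S'}$. Since $\Sym_{S'}$ acts trivially on $L^S/L$, the map $\sigma\mapsto\sigma(\ub)-\ub+L$ is a homomorphism $\Sym_{S'}\to L^S/L$. It vanishes on a transposition of two new indices, and hence on all transpositions, since they are conjugate. So $\ub\in L^{S'}$.

(ii) The class of $\ub$ modulo $L^S$ is fixed by $\Sym_{S\cup\ind(\ub)}$ and by $\Sym_{S\cup\ind(\wb)}$. By \eqref{generate} and (i), it is zero.

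(iii) By Lemma \ref{width}, $L^S$ is generated by vectors that $\Sym_S$ can move into $\ZZ^{(I_{S\cup T_0})}$. Moving them does not change their classes modulo $L$.
\end{proof}

\section{Finiteness of equivariant Graver and Gr\"obner bases}\label{sec-main}

This section contains the main theorem. We draw a consequence and give examples before proving it.

\begin{theorem}\label{main}
For a $\Sym$-invariant lattice $L\subseteq\ZZ^{(\NN^d\times[c])}$ the following are equivalent:
\begin{enumerate}
\item $L$ has a finite equivariant Graver basis;
\item $L$ has a finite equivariant universal Gr\"obner basis;
\item for every term order, $L$ has a finite equivariant Gr\"obner basis;
\item for some $n\ge6d$, all Graver elements of $L_n$ have support size at most $n-6d$;
\item for $0\le k\le d-2$, every infinite component of $L^{[k]}$ has an index greater than $k$ that occurs in all of its elements.
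\end{enumerate}
\end{theorem}

\begin{corollary}\label{algorithm}
The conditions of Theorem \ref{main} depend only on $L_{4d-1}$. They can be decided from a finite equivariant generating set $\B\subseteq\ZZ^{(I_m)}$ of $L$, in polynomial time if $d$ and $m$ are fixed. When they hold, a finite equivariant Graver basis can be computed.
\end{corollary}

\begin{proof}
Let $n=4d-1$ and $k\le d-2$. Corollary \ref{truncation} gives generators of $L_{\max(n,2m)}$, from which we obtain $L_n$. The transpositions $(i\ n)$ with $k<i<n$, together with $\Sym_{[n-1]}$, generate $\Sym_{[k]}$. Hence
\[
L^{[k]}\cap\ZZ^{(I_{n-1})}=\{\ub\in\ZZ^{(I_{n-1})}\mid\ub-(i\ n)\ub\in L_n\text{ for }k<i<n\}.
\]
Since $n-1-k\ge3d$, Lemma \ref{traces} applies. It shows that (v) fails at $k$ exactly when this lattice has a component that is not contained in $I_k$ and whose elements share no index greater than $k$. All these lattices are computed by Hermite normal forms, in polynomial time \cite[Chapter 5]{Sch}. The Hermite basis is unique, so it is the union of the Hermite bases of the components. The components are therefore the connected components of the hypergraph formed by the supports of its vectors.

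If the conditions hold, compute the Graver bases $\G_n$ of $L_n$ for $n=2d,2d+1,\dots$ until all elements of $\G_n$ have at most $n/2$ indices. This terminates by (i). We verify, as in \cite{Po}, that $\G=\Sym(\G_n)$ is the Graver basis of $L$. It generates $L$ by Lemma \ref{width}. Any two of its elements can be moved into $L_n$ simultaneously, so their sum is a conformal sum of elements of $\G$. Hence, among the ways of writing $\ub\in L$ as a sum of elements of $\G$, one with least total norm is conformal. So $\G$ contains every Graver element.
\end{proof}

\begin{example}\label{ex-cycles}
Let $I=\NN^2$ and let $L$ be the kernel of $\eb_{(i,j)}\mapsto\eb_i-\eb_j$. The Graver elements of $L_n$ are the signed cycles of the complete directed graph on $[n]$, so their largest support size is $n$. Thus $n-6d$ in (iv) cannot be replaced by $\lambda n-O(1)$ with $\lambda>1$.
\end{example}

\begin{example}\label{ex-torsion}
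Let $L\subseteq\ZZ^{(\NN^2)}$ consist of the tables whose row sums are even and whose column sums are divisible by $3$. It contains $6\ZZ^{(\NN^2)}$, so all its circuits have support size one. We have $L^\emptyset=L$. The Graver elements $3\eb_{(i,j)}+3\eb_{(i,j')}$ and $2\eb_{(i,j)}-2\eb_{(i',j)}$ show that $L$ is connected. So (v) fails, and $L$ has no finite equivariant universal Gr\"obner basis.
\end{example}

We turn to the proof of Theorem \ref{main}. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv) are immediate. The three subsections below prove (v)$\Rightarrow$(i), (iv)$\Rightarrow$(v) and (iii)$\Rightarrow$(v).

\subsection{Bounding the Graver basis}
Assume (v). By symmetry, the analogous condition holds for every set $S$ of at most $d-2$ indices in place of $[k]$.

\begin{lemma}\label{bounded}
Let $B$ be a $\Sym_S$-invariant separator of $L^S$ with $S\subseteq\ind(x)$ for all $x\in B$. Then the Graver basis of $(L^S)_B$ is bounded.
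\end{lemma}

\begin{proof}
The components of $L^S$ in $B$ fall into finitely many $\Sym_S$-orbits, because the elements of $I$ do. So it suffices to bound the Graver basis of $(L^S)_{B'}$ for each single component $B'\subseteq B$. If $B'$ is finite, this is Dickson's lemma.

We use descending induction on $|S|$. If $|S|\ge d-1$, each element of $B$ has at most one index outside $S$. By Lemma \ref{closure}(ii), the finite sets $B\cap I(i)$ with $i\notin S$ are separators of $L^S$. The rest of $B$ lies in $I_S$. So all components in $B$ are finite.

Now let $|S|\le d-2$ and let $B'$ be infinite. By (v), the set $S'=\bigcap_{x\in B'}\ind(x)$ strictly contains $S$. By Lemma \ref{traces}(i), $B'$ is $\Sym_{S'}$-invariant. For $\ub\in L^{S'}$ and $\sigma\in\Sym_{S'}$ we have
\[
\sigma(\ub|_{B'})-\ub|_{B'}=(\sigma(\ub)-\ub)|_{B'}\in L^S.
\]
So $\ub|_{B'}\in L^{S'}$ by Lemma \ref{closure}(i), and $B'$ is a separator of $L^{S'}$. By induction the Graver basis of $N'=(L^{S'})_{B'}$ is bounded, so it consists of finitely many $\Sym_{S'}$-orbits. The lattice $N=(L^S)_{B'}$ is contained in $N'$, and $\Sym_{S'}$ acts trivially on $N'/N$. Now Lemma \ref{step} applies.
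\end{proof}

Taking $S=\emptyset$ and $B=I$, we see that the Graver basis of $L^\emptyset$ is bounded. Since $\Sym$ acts trivially on $L^\emptyset/L$, Lemma \ref{step} bounds the Graver basis of $L$. This proves (v)$\Rightarrow$(i).

\subsection{Long Graver elements}
In this subsection and the next we assume that (v) fails. Thus for $S=[k]$, with some $k\le d-2$, the lattice $N=L^S$ has an infinite component $B$ whose elements share no index outside $S$. By Lemma \ref{traces}(i), $B$ is $\Sym_S$-invariant. It is disjoint from $I_S$, because $\eb_x\in N$ for $x\in I_S$.

For a finite set $T$ disjoint from $S$ put $B_T=B\cap I_{S\cup T}$. This set is nonempty if $|T|\ge d$. By Lemma \ref{traces}(ii), the lattice $N_{B_T}$ is connected if $|T|\ge3d$. Let $Q=\ZZ^{(I)}/N$ and $T_0=\{k+1,\dots,k+2d\}$.

\begin{lemma}\label{long}
Let $|T|\ge3d$ and $b\in Q_{B_T}$. Suppose that $b\ne0$ or $|T|>3d$. Then the set of nonzero vectors of class $b$ supported on $B_T$ has a $\sqsubseteq$-minimal element with support size at least $|T|-3d+1$.
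\end{lemma}

\begin{proof}
Let $R$ be the set of these minimal elements. We use induction on $|T|$, the case $|T|=3d$ being trivial. Let $|T|>3d$. We choose $t\in T$ and put $Z=B_{T\setminus\{t\}}$ and $C=B_T\setminus Z$; both sets are nonempty. If $b=0$, any $t$ will do. If $b\ne0$, we choose $t$ such that $b\notin Q_Z$. This is possible, since otherwise $b$ would be fixed by $\Sym_S$ by \eqref{generate}, contrary to Lemma \ref{closure}(i).

Some $\rb\in R$ has support meeting both $Z$ and $C$. For $b=0$ this holds because $N_{B_T}$ is connected and generated by its Graver basis. For $b\ne0$ apply Proposition \ref{visible} to $N_{B_T}$ and some $y\in Z$, and put $\rb=\vb'-\vb$. If $\gb\in N$ and $\gb\sqsubseteq\rb$, then $\gb^+$ and $\gb^-$ are both standard, so $\gb=\nub$. Hence $\rb\in R$. Its support contains $y$, and it meets $C$ because $b\notin Q_Z$.

Among all such $\rb$ choose one with $\|\rb|_C\|$ least. The class $a$ of $\rb|_Z$ is nonzero, since $\rb$ is minimal. By induction there is a $\sqsubseteq$-minimal vector $\rb'$ of class $a$ on $Z$ with support size at least $|T|-3d$. It remains to show that $\rb|_C+\rb'\in R$.

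Take $\wb\in R$ with $\wb\sqsubseteq\rb|_C+\rb'$. If $\wb|_Z=\nub$, then $\wb$ contradicts the minimality of $\rb$. If $\wb|_C=\nub$, then $b=0$, and $\rb'-\wb$ contradicts the minimality of $\rb'$. So $\wb$ meets both sets, and $\wb|_C=\rb|_C$ by the choice of $\rb$. Then $\wb|_Z$ has class $a$, whence $\wb|_Z=\rb'$.
\end{proof}

Let $n\ge6d$ and $T=[n]\setminus(S\cup T_0)$, so that $|T|\ge n-3d+2>3d$. For $b=0$, Lemma \ref{long} gives a Graver element of $N_{B_T}$ with support size greater than $n-6d$. By parts (ii) and (iii) of Lemma \ref{closure}, $N_{B_T}$ is obtained from $L_n$ by restricting to $B_T\cup I_{S\cup T_0}$ and contracting $I_{S\cup T_0}$. So this element is the projection of a Graver element of $L_n$. This proves (iv)$\Rightarrow$(v).

\subsection{A term order without a finite basis}
We keep the notation of the previous subsection. First we find long essential vectors, and then we combine their term orders into one.

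\begin{lemma}\label{band}
Let $T=\{t_1<\dots<t_m\}$ be disjoint from $S$, with $m\ge3d$. There is a set $Y\subseteq B_T$ such that $N_Y$ has an essential vector with support size at least $(m-2d+1)/(3d-1)$.
\end{lemma}

\begin{proof}
Let $Y$ be the union of the sets $B_W$, where $W$ runs over the windows of $3d$ consecutive elements of $T$. Each $N_{B_W}$ is connected, and the sets $B_W$ of consecutive windows overlap. So $N_Y$ is connected. Choose $x\in B_{\{t_1,\dots,t_d\}}$ and $y\in B_{\{t_{m-d+1},\dots,t_m\}}$. By Theorem \ref{linking}, $N_Y$ has an essential vector $\gb$ whose support contains $x$ and $y$.

For $d\le j\le m-d$, some element of $\supp(\gb)$ has indices in both $\{t_1,\dots,t_j\}$ and $\{t_{j+1},\dots,t_m\}$. Otherwise Lemma \ref{closure}(ii) would split $\gb$ into two nonzero vectors of $N_Y$ with disjoint supports, which is impossible for a Graver element. A single element of $Y$ serves at most $3d-1$ values of $j$.
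\end{proof}

Choose pairwise disjoint sets $T_1,T_2,\dots\subset\NN\setminus(S\cup T_0)$ with $|T_l|=3d+l$. Lemma \ref{band} gives sets $Y_l\subseteq B_{T_l}$, term orders $\prec_l$ on them, and monomials $\mb_l\prec_l\mb_l'$ that are the two smallest in their $N_{Y_l}$-fiber. The support size of $\mb'_l-\mb_l$ tends to infinity with $l$.

Let $Y_0=I_{S\cup T_0}$, and let $Y_\infty$ be the complement of $Y_0\cup Y_1\cup\cdots$ in $I$. Give $Y_0$ and $Y_\infty$ arbitrary term orders. Compare two monomials on $I$ in the last of the blocks $Y_0,Y_1,Y_2,\dots,Y_\infty$ in which they differ. The blocks are well-ordered and supports are finite, so this is a term order.

Let $\B$ be a Gr\"obner basis of $L$ for this order, and let $1\le l<\infty$. By Lemma \ref{closure}(iii) there are monomials $\pb,\pb'$ on $Y_0$ such that $\mb_l+\pb$ and $\mb_l'+\pb'$ lie in the same $L$-fiber. Consider a decreasing sequence with steps in $\pm\B$ from $\mb_l'+\pb'$ to the standard monomial of this fiber. All its members are supported on $Y_0\cup\dots\cup Y_l$, so their $Y_l$-parts decrease weakly. By Lemma \ref{closure}(ii), these parts lie in the $N_{Y_l}$-fiber of $\mb_l$. They begin with $\mb'_l$. They end with $\mb_l$, because the last member is at most $\mb_l+\pb$. Hence some element of $\B$ has $Y_l$-part $\pm(\mb'_l-\mb_l)$.

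So $\B$ is unbounded and cannot be a finite union of orbits. This proves (iii)$\Rightarrow$(v) and completes the proof of Theorem \ref{main}.\qed

\section{Finiteness for hierarchical models}\label{sec-models}

We now evaluate the criterion for the lattices that motivated the problem. Let $\Delta\subseteq2^{[m]}$ be a simplicial complex and let $\emptyset\ne T\subseteq[m]$. Consider finitely supported integer tables in $m$ variables. The variables in $T$ range over $\NN$, and each other variable has a fixed number of levels, at least two. The \emph{$F$-marginal} of a table is obtained by summing over the variables outside $F$. Let $L_{\Delta,T}$ be the lattice of tables whose $F$-marginal vanishes for every facet $F$ of $\Delta$. It is a $\Sym$-invariant lattice with $d=|T|$.

Ho\c{s}ten and Sullivant \cite{HoS} proved that its Graver basis is bounded for $|T|=1$. They remarked in \cite[Section 4]{HoS} that it is unbounded when $T$ is an independent set with at least two vertices. The general answer is as follows; its ``if'' part is an instance of the tree-fold bound \cite{CM,KLO}.

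\begin{theorem}\label{hierarchical}
The lattice $L_{\Delta,T}$ satisfies the conditions of Theorem \ref{main} if and only if the sets $F\cap T$, for the facets $F$ of $\Delta$, are totally ordered by inclusion.
\end{theorem}

\begin{proof}
Suppose that these sets are $T_1\subsetneq\dots\subsetneq T_h$. Let $N_l$ be defined by the marginals of the facets containing $T_l$, and let $N_{h+1}=\ZZ^{(I)}$. Fixing the values of the variables in $T_l$ cuts $I$ into slices. These are separators of $N_l$ and of $N_{l+1}$, and relabeling identifies the lattices on any two slices. On one slice, $N_l$ is the kernel in $N_{l+1}$ of finitely many sums of coordinates. These sums take finitely many values on a bounded set. By Lemma \ref{step} and descending induction on $l$, the Graver basis of $N_1=L_{\Delta,T}$ is bounded.

Conversely, suppose that there are facets $F,F'$ and variables $i,j\in T$ with $i\in F\setminus F'$ and $j\in F'\setminus F$. Restrict all other variables to the levels $1$ and $2$. We get a $\Sym$-invariant lattice $L\subseteq\ZZ^{(\NN^2\times P)}$, where $P=\{1,2\}^{[m]\setminus\{i,j\}}$. Its Graver basis is part of that of $L_{\Delta,T}$, so it suffices to show that $L$ violates (v).

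Write a table as $\ub=(\ub_{\alpha\beta})$ with $\ub_{\alpha\beta}\in\ZZ^P$, where $\alpha$ and $\beta$ are the values of the variables $i$ and $j$. Let $\ub\in L^\emptyset$. The marginal of $\ub$ for any facet meeting $\{i,j\}$ is $\Sym$-invariant and finitely supported, so it vanishes. In particular each $\ub_{\alpha\beta}$ lies in the lattice $K\subseteq\ZZ^P$ of tables whose $(G\setminus\{i,j\})$-marginal vanishes for every facet $G\supseteq\{i,j\}$.

The set $A=F\setminus\{i\}$ lies in no such $G$, since $F$ is a facet. Consider the tensor product of the vectors $\eb_1-\eb_2$ for the variables in $A$ and $\eb_1$ for the others. It belongs to $K$ and has nonzero $A$-marginal. So some Graver element $\gb$ of $K$ has nonzero $A$-marginal. Fix $p\in P$. Exchanging levels preserves $K$ and acts transitively on $P$, so we may assume that $g_p\ne0$.

For $\alpha\ne\alpha'$ and $\beta\ne\beta'$ let $\ub\in L$ be the table with
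\[
\ub_{\alpha\beta}=\ub_{\alpha'\beta'}=\gb,\qquad\ub_{\alpha\beta'}=\ub_{\alpha'\beta}=-\gb,
\]
and zeros elsewhere. Let $B$ be the component of $L^\emptyset$ containing $(\alpha,\beta,p)$, and let $\wb=\ub|_B\in L^\emptyset$. Since $\gb$ is a Graver element of $K$, each entry of $\wb$ is zero or equals the corresponding entry of $\ub$. Thus $\wb_{\alpha\beta}=\gb$. The $F$-marginal of $\wb$ vanishes, which forces $\wb_{\alpha\beta'}=-\gb$. So $(\alpha,\beta',p)\in B$. The same argument with $F'$ gives $(\alpha',\beta,p)\in B$. Hence $B$ contains $\NN^2\times\{p\}$, and (v) fails for $k=0$.
\end{proof}

\begin{remark}
For the independence model $\Delta=\{\{1\},\{2\}\}$ with $T=\{1,2\}$, Theorem \ref{hierarchical} yields a term order with no finite equivariant Gr\"obner basis. On the other hand, this lattice has such a basis for a suitable order; a general result of this kind is Krone's theorem \cite{Kr}. So ``every term order'' in Theorem \ref{main}(iii) cannot be weakened to ``some term order'', and condition (v) is not necessary for a finite equivariant Markov basis. We do not know whether the existence of a finite equivariant Markov basis is decidable.
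\end{remark}

\begin{thebibliography}{99}

\bibitem{BKKPS} M. Bria\'nski, M. Kouteck\'y, D. Kr\'al', K. Pek\'arkov\'a, and F. Schr\"oder, \emph{Characterization of matrices with bounded Graver bases and depth parameters and applications to integer programming}. Math. Program. \textbf{208} (2024), 497--531.

\bibitem{CM} L. Chen and D. Marx, \emph{Covering a tree with rooted subtrees -- parameterized and approximation algorithms}. Proc. SODA 2018.

\bibitem{CE} T. Church and J.S. Ellenberg, \emph{Homology of FI-modules}. Geom. Topol. \textbf{21} (2017), 2373--2418.

\bibitem{DS} P. Diaconis and B. Sturmfels, \emph{Algebraic algorithms for sampling from conditional distributions}. Ann. Statist. \textbf{26} (1998), 363--397.

\bibitem{DEKL} J. Draisma, R.H. Eggermont, R. Krone, and A. Leykin, \emph{Noetherianity for infinite-dimensional toric varieties}. Algebra Number Theory \textbf{9} (2015), 1857--1880.

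\bibitem{Gr} J.E. Graver, \emph{On the foundations of linear and integer linear programming I}. Math. Program. \textbf{9} (1975), 207--226.

\bibitem{HM} C.J. Hillar and A. Mart\'in del Campo, \emph{Finiteness theorems and algorithms for permutation invariant chains of Laurent lattice ideals}. J. Symbolic Comput. \textbf{50} (2013), 314--334.

\bibitem{HS} C.J. Hillar and S. Sullivant, \emph{Finite Gr\"obner bases in infinite dimensional polynomial rings and applications}. Adv. Math. \textbf{229} (2012), 1--25.

\bibitem{HoS} S. Ho\c{s}ten and S. Sullivant, \emph{A finiteness theorem for Markov bases of hierarchical models}. J. Combin. Theory Ser. A \textbf{114} (2007), 311--321.

\bibitem{KKL} T. Kahle, R. Krone, and A. Leykin, \emph{Equivariant lattice generators and Markov bases}. Proc. ISSAC 2014; arXiv:1401.0397.

\bibitem{KLO} M. Kouteck\'y, A. Levin, and S. Onn, \emph{A parameterized strongly polynomial algorithm for block structured integer programs}. Proc. ICALP 2018.

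\bibitem{Kr} R. Krone, \emph{Equivariant Gr\"obner bases of symmetric toric ideals}. Proc. ISSAC 2016; arXiv:1604.08517.

\bibitem{Le} D.V. Le, \emph{Minkowski--Weyl theorem and Gordan's lemma up to symmetry}. arXiv:2505.11786.

\bibitem{LR} D.V. Le and T. R\"omer, \emph{Equivariant lattice bases}. arXiv:2309.07246.

\bibitem{LRV} D.V. Le, T. R\"omer, and N.T. Vien, \emph{Duality of monoids up to symmetry}. arXiv:2606.17715.

\bibitem{Ox} J. Oxley, \emph{Matroid theory}, second edition. Oxford University Press, 2011.

\bibitem{Po} L. Pottier, \emph{The Euclidean algorithm in dimension $n$}. Proc. ISSAC 1996.

\bibitem{SSt} F. Santos and B. Sturmfels, \emph{Higher Lawrence configurations}. J. Combin. Theory Ser. A \textbf{103} (2003), 151--164.

\bibitem{Sch} A. Schrijver, \emph{Theory of linear and integer programming}. Wiley, 1986.

\bibitem{Stu} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}. American Mathematical Society, 1996.

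\end{thebibliography}

\end{document}
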